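\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bk}{\Bbbk}
\newcommand{\gR}{\mathbf{R}}
\newcommand{\gV}{\mathbf{V}}
\newcommand{\gN}{\mathbf{N}}
\newcommand{\gM}{\mathbf{M}}
\newcommand{\gK}{\mathbf{K}}
\newcommand{\gC}{\mathbf{C}}
\newcommand{\gP}{\mathbf{P}}
\newcommand{\gU}{\mathbf{U}}
\newcommand{\gX}{\mathbf{X}}
\newcommand{\oP}{\overline{\mathbf{P}}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}

\newtheorem{MainThm}{Theorem}
\renewcommand{\theMainThm}{\Alph{MainThm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

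\title{Comodules and secondary stability for mapping class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the secondary homological stability theorem of Galatius, Kupers and Randal-Williams for mapping class groups, in both its integral and its rational range. The proof rests on two inductions on the genus, one using Harer's arc complex and one concerning a four-dimensional comodule. It needs no $E_2$-cells, homology operations or splitting complexes.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma_{g,r}$ be a compact connected oriented surface of genus $g$ with $r$ boundary components, and let $\Gamma_{g,r}$ be its mapping class group relative to the boundary. Harer \cite{Har85} proved that the groups $H_d(\Gamma_{g,1},\Gamma_{g-1,1};\bZ)$ vanish when $g$ is large compared with $d$. Galatius, Kupers and Randal-Williams discovered that in a wider range these groups are periodic. Our purpose is to give a simpler proof of their result \cite[Theorem A]{GKRW}, which is the following.

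\begin{MainThm}\label{thm:A}
The homomorphisms
\[\varphi_* \colon H_{d-2}(\Gamma_{g-3,1},\Gamma_{g-4,1};\bZ) \lra H_d(\Gamma_{g,1},\Gamma_{g-1,1};\bZ)\]
of Section \ref{sec:phi} are surjective if $4d \leq 3g-1$ and bijective if $4d \leq 3g-5$. After tensoring with $\bQ$ they are surjective if $5d \leq 4g-1$ and bijective if $5d \leq 4g-6$.
\end{MainThm}

In negative genus all chain complexes are taken to be zero. The construction of $\varphi_*$ in \cite{GKRW} involves a choice. We make a convenient one, and show in Section \ref{sec:choices} that the theorem follows for all the others.

The $\varphi_*$ are induced by a map $\varphi$ of chain complexes graded by genus. Write $\gN$ for its cofibre, and $H_{g,d}(\gN)$ for the homology in genus $g$ and degree $d$. Theorem \ref{thm:A} amounts to vanishing lines of slopes $\frac34$ and $\frac45$ for $\gN$, and we obtain both from one statement.

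\begin{MainThm}\label{thm:B}
Let $\bk$ be a field and $n \in \{3,4\}$. If $H_{g,d}(\gN;\bk)=0$ whenever $d<g\leq n$, then $H_{g,d}(\gN;\bk)=0$ whenever $d<\frac{n}{n+1}g$.
\end{MainThm}

For $n=3$ the hypothesis can be read off from Wajnryb's presentation. For $n=4$ and $\bk=\bQ$ it follows from the vanishing of $H_3(\Gamma_{4,1},\Gamma_{3,1};\bQ)$.

As in \cite{GKRW}, we work with modules over the algebra $\gR=\bigoplus_g C_*(\Gamma_{g,1})$. The proof is simpler than theirs in three places.
\begin{enumerate}[(i)]
\item They use the theory of cellular $E_2$-algebras \cite{Cells} and F.~Cohen's calculation of the homology of free $E_2$-algebras, treating $\bQ$, $\bF_2$ and odd primes separately. We replace this by Proposition \ref{prop:comodule}, an elementary statement valid over every field. The $E_2$-structure serves only to give a tensor product of $\gR$-modules.
\item They obtain a vanishing line for $\Tor^{\gR}(\bk,\bk)$ by proving that certain complexes of separating arcs are highly-connected, starting from Harer's theorem on non-separating arcs. We deduce the vanishing line directly from Harer's theorem.
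\item They need a Dyer--Lashof operation in $H_1(\Gamma_{2,1})$, and the solution of an extension problem for $H_2(\Gamma_{3,1},\Gamma_{2,1})$ by means of the Hodge class. We need only that the latter group is cyclic, which we see by counting relations.
\end{enumerate}
The genus four calculation, used for the rational range, is theirs. We prove it in Section \ref{sec:genus4} by a condensed form of their argument, relying as they do on results of Tommasi and Faber. No result of \cite{GKRW} or \cite{Cells} is assumed.

Several other ideas come from earlier work. That $\Tor^{\gR}(\bk,\bk)$ is a Hopf algebra whose cohomology governs higher-order stability is the theme of Randal-Williams' paper \cite{RW25}; see also Wang \cite{Wang}. Ma \cite{Ma} extrapolates stability for Hurwitz spaces from finitely many gradings, by proving vanishing for a two-sided cone and descending to a one-sided cone, and Proposition \ref{prop:comodule} is an argument of the same kind. The stabilisation maps in \cite{Ma} are multiplications by elements of the algebra. The integral map $\varphi$ is not, which is our reason for passing to comodules. Section \ref{sec:bar} is in the spirit of the comparisons between destabilisation complexes and bar constructions in \cite{RW22,MPPRW}. The treatment of commutators in Lemma \ref{lem:low} goes back to Pitsch \cite{Pitsch} and Korkmaz--Stipsicz \cite{KS}.

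\setcounter{tocdepth}{1}
\tableofcontents

\section{Overview of modules and comodules}\label{sec:overview}

This section collects the standard homological algebra that we use. Chain complexes carry an additional grading, called \emph{genus}, and vanish in negative genus. The shift $X[j,t]$ satisfies $H_{g,d}(X[j,t])=H_{g-j,d-t}(X)$. Koszul signs depend only on the homological degree.

Let $\gR$ be a differential graded algebra over a commutative ring $\bk$, with $\gR(0)=\bk$, whose product extends to an $E_2$-structure. Left $\gR$-modules then have a derived tensor product $\otimes$. This is a monoidal structure with unit $\gR$, which preserves shifts and homotopy colimits in each variable, and for which extension of scalars along an $E_2$-map is monoidal \cite[\S4.8.5, \S5.1.2]{HA}; see also \cite{Mandell}. We identify classes in $H_{g,d}(\gM)$ with homotopy classes of module maps $\gR[g,d]\to\gM$.

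For the rest of this section $\bk$ is a field. Projection to genus zero is an $E_2$-map $\varepsilon\colon\gR\to\bk$, and we define bigraded vector spaces
\[T(\gM)=H_{*,*}(\bk\otimes^{\mathbb L}_{\gR}\gM), \qquad B=T(\bk).\]

\begin{lemma}\label{lem:filter}
Let $\gM$ and $\gM'$ be $\gR$-modules.
\begin{enumerate}[(i)]
\item If $H_{j,t}(\gM)\otimes B_{g-j,d-t}=0$ for all $j,t$, then $T_{g,d}(\gM)=0$.
\item If $H_{j,t}(\gM)\otimes T_{g-j,d-t}(\gM')=0$ for all $j,t$, then $H_{g,d}(\gM\otimes\gM')=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Filter $\gM$ by the submodules $\gM_{\geq j}$ of elements of genus at least $j$. The $j$th quotient is equivalent to $\bigoplus_t H_{j,t}(\gM)\otimes\bk[j,t]$, and $\gM_{\geq g+1}$ contributes nothing in genus $g$. Now apply $T$ or $-\otimes\gM'$, noting that the module $\bk\otimes\gM'$ has homology $T(\gM')$.
\end{proof}

\begin{corollary}\label{cor:onto}
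Suppose that $B_{j,t}=0$ for $t<j<g$. Let $\gM$ be a module with $\gM(0)\simeq\bk$ and $H_{j,t}(\gM)=0$ for $t<j\leq g$. Then the projection $\gM\to\bk$ induces a surjection $T_{g,d}(\gM)\to B_{g,d}$ for all $d\leq g$.
\end{corollary}

\begin{proof}
The cokernel injects into $T_{g,d-1}(\gM_{\geq1})$, which is zero by Lemma \ref{lem:filter} (i).
\end{proof}

Write $\varepsilon_!=\bk\otimes^{\mathbb L}_{\gR}-$ and let $\varepsilon^*$ be its right adjoint. On homology the comonad $\varepsilon_!\varepsilon^*$ is $B\otimes-$. Thus $B$ is a coalgebra, and the unit $\gM\to\varepsilon^*\varepsilon_!\gM$ induces a coaction $\nu\colon T(\gM)\to B\otimes T(\gM)$. Since $\varepsilon_!$ is monoidal and $\bk$-linear, $\varepsilon^*$ is lax monoidal and the unit and counit are monoidal transformations. On homology this says that $B$ is a bialgebra, with $B_{0,*}=\bk$, and that
\begin{equation}\label{eq:monoidal}
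T(\gM\otimes\gM')\cong T(\gM)\otimes T(\gM')
\end{equation}
as comodules. Here and below, a tensor product of comodules is taken over $\bk$ and has the diagonal coaction.

For a left $B$-comodule $P$ put
\[h_{g,d}(P)=\bigoplus_{s\geq0}\Ext^s_{B\text{-comod}}(\bk[g,d+s],P).\]
This is the homology of the cobar complex of $P$. A short exact sequence $0\to P'\to P\to P''\to0$ gives a long exact sequence
\[\cdots\lra h_{g,d+1}(P'')\lra h_{g,d}(P')\lra h_{g,d}(P)\lra h_{g,d}(P'')\lra\cdots.\]

\begin{lemma}\label{lem:h}
Let $P$ and $W$ be comodules and $\gM$ be a module.
\begin{enumerate}[(i)]
\item If $W_{j,t}\otimes h_{g-j,d-t}(P)=0$ for all $j,t$, then $h_{g,d}(W\otimes P)$ and $h_{g,d}(P\otimes W)$ are zero.
\item $h_{g,d}(B\otimes P)\cong P_{g,d}$.
\item If $h_{g,d}(T(\gM))=0$, then $H_{g,d}(\gM)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), filter $W$ by the subcomodules of elements of genus at most $j$; the quotients have trivial coaction. For (ii), the map $b\otimes x\mapsto(b\otimes1)\cdot\nu(x)$ goes from $B\otimes P$ to the cofree comodule on $P$. It is a comodule map, and is unitriangular with respect to the genus of $x$, so is an isomorphism.

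Part (iii) comes from the Adams spectral sequence. Put $\gM^0=\gM$ and let $\gM^{s+1}$ be the fibre of $\gM^s\to\varepsilon^*\varepsilon_!\gM^s$. Then $\gM^s$ is acyclic in genus $<s$, so there is a spectral sequence, finite in each genus, from $\bigoplus_sT_{g,d}(\gM^s)$ to $H_{g,d}(\gM)$. As coactions are injective, we have short exact sequences
\[0\lra T(\gM^s)\overset{\nu}\lra B\otimes T(\gM^s)\lra T(\gM^{s+1})[0,1]\lra0\]
with cofree middle terms. They splice to an injective resolution of $T(\gM)$, so the next page is $h_{g,d}(T(\gM))$.
\end{proof}

\section{Mapping class groups and the secondary stabilisation map}

Let $\Sigma_{g,1}$ be the boundary connected sum of $g$ copies of a fixed surface $\Sigma_{1,1}$, placed in a row. Juxtaposition makes $\bigsqcup_{g\geq0}\Gamma_{g,1}$ a strict monoidal groupoid, which is braided \cite{Miller,FS}. Hence the normalised bar complexes
\[\gR(g)=C_*(\Gamma_{g,1};\bk),\]
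with the shuffle product, form an algebra of the kind considered in Section \ref{sec:overview}. In this section $\bk=\bZ$; we keep the same notation after a change of coefficients.

Let $\sigma\in H_{1,0}(\gR)$ be the class of a point, and define $\gV$ by the cofibre sequence of modules
\begin{equation}\label{eq:V}
\gR[1,0]\overset{\sigma}\lra\gR\overset{q}\lra\gV\overset{\partial}\lra\gR[1,1].
\end{equation}
Then $H_{g,d}(\gV)=H_d(\Gamma_{g,1},\Gamma_{g-1,1})$.

\subsection{Calculations in genus at most three}

\begin{lemma}\label{lem:low}\mbox{}
\begin{enumerate}[(i)]
\item $H_{g,0}(\gV)=0$ for $g\geq1$, and $H_{g,1}(\gV)=0$ for $g\geq2$.
\item $H_{3,2}(\gV)$ is cyclic.
\end{enumerate}
\end{lemma}

\begin{proof}
For $g\geq1$ the group $\Gamma_{g,1}$ is generated by Dehn twists along non-separating curves, and these are all conjugate. Any one of them therefore generates $H_1(\Gamma_{g,1})$, which gives (i).

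For (ii) we use Wajnryb's presentation of $\Gamma_{3,1}$ \cite{Wajnryb}, \cite[Theorem 5.3]{FM}. Its generators $t_0,\dots,t_6$ are the twists along curves $\gamma_0,\dots,\gamma_6$. Here $\gamma_1,\dots,\gamma_6$ is a chain, and $\gamma_0$ is a boundary component of a neighbourhood of $\gamma_1\cup\gamma_2\cup\gamma_3$, meeting only $\gamma_4$. We may suppose that $\gamma_0,\dots,\gamma_4$ lie in $\Sigma_{2,1}$. The relations are a commutator for each pair of disjoint curves, a braid relation for each pair which meet, the 3-chain relation, which involves only $t_0,\dots,t_4$, and one lantern relation.

Let $X$ be the presentation complex. Let $Y\subset X$ consist of $t_0,\dots,t_4$, the commutator and braid relations among them, and the 3-chain relation. There is a map $(X,Y)\to(B\Gamma_{3,1},B\Gamma_{2,1})$. The maps $H_2(X)\to H_2(\Gamma_{3,1})$ and $H_1(Y)\to H_1(\Gamma_{2,1})$ are onto, and $H_1(X)\to H_1(\Gamma_{3,1})$ is an isomorphism. By the four lemma $H_2(X,Y)\to H_{3,2}(\gV)$ is onto.

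The relative 1-cells are $t_5$ and $t_6$. The two relative braid relations have boundaries $\pm t_5$ and $\pm(t_5-t_6)$, which form a basis of the relative 1-chains. So $H_2(X,Y)$ is generated by the commutator cells and one further class, coming from the lantern relation.

It remains to see that each commutator cell maps to zero. Such a cell is a torus, defined by the twists along two disjoint curves $\gamma_i$ and $\gamma_j$. These are linearly independent in $H_1(\Sigma_{3,1};\bF_2)$, so their union does not separate, and some mapping class carries both into $\Sigma_{2,1}$. Conjugation acts trivially on homology, so the class of the torus in $H_2(\Gamma_{3,1})$ comes from $H_2(\Gamma_{2,1})$.
\end{proof}

\subsection{Constructing the map}\label{sec:phi}

The module $\gV\otimes\gV$ is obtained from the homotopy pushout of $\gV\otimes\gR\leftarrow\gR\otimes\gR\to\gR\otimes\gV$ by coning off a map from $\gR[2,1]$. As $H_{2,1}(\gV)=0$, the fold map from this pushout to $\gV$ extends to a module map
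\[m\colon\gV\otimes\gV\lra\gV \qquad\text{with}\qquad m\circ(\gV\otimes q)\simeq\mathrm{id}\simeq m\circ(q\otimes\gV).\]
Choose a generator $\mu\colon\gR[3,2]\to\gV$ of $H_{3,2}(\gV)$, and define
\[\varphi=m\circ(\gV\otimes\mu)\colon\gV[3,2]\lra\gV.\]
This satisfies $\varphi_*(1)=\mu$. Its cofibre $\gN$ has a long exact sequence
\begin{equation}\label{eq:N}
H_{g,d+1}(\gN)\to H_{g-3,d-2}(\gV)\overset{\varphi_*}\to H_{g,d}(\gV)\to H_{g,d}(\gN)\to H_{g-3,d-3}(\gV),
\end{equation}
and so Lemma \ref{lem:low} gives
\begin{equation}\label{eq:three}
H_{g,d}(\gN;\bZ)=0\quad\text{for } d<g\leq3.
\end{equation}

\section{The bar construction is highly-connected}\label{sec:bar}

Let $\bk$ be a field. For $r\geq1$ take $\Sigma_{g,r}$ to be the boundary connected sum of $\Sigma_{g,1}$ and $\Sigma_{0,r}$, formed along the first boundary component of the latter. Attaching further copies of $\Sigma_{1,1}$ on the left makes $\gM_r(g)=C_*(\Gamma_{g,r};\bk)$ an $\gR$-module, with $\gM_1=\gR$. The following corresponds to Corollary 3.5 and Theorem 5.15 of \cite{GKRW}. We prove its two parts together.

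\begin{theorem}\label{thm:bar}
For $d<g$ we have $B_{g,d}=0$, and $T_{g,d}(\gM_r)=0$ for all $r\geq1$.
\end{theorem}

Choose two points $b_0,b_1\in\partial\Sigma_{0,r}$ away from the interval used for gluing, and on different boundary components if $r\geq2$. Let $A_p(g,r)$ be the set of isotopy classes of systems of $p$ arcs in $\Sigma_{g,r}$ from $b_0$ to $b_1$, with disjoint interiors and connected complement. In particular $A_0(g,r)$ is a point. These systems are the $(p-1)$-simplices of a simplicial complex, and Harer's theorem says that this complex is at least $(2g-2)$-connected \cite[Theorem 1.4]{Har85}, \cite[Theorem 4.8]{Wahl}.

Order the arcs of each system as they leave $b_0$. The alternating sum of the maps forgetting an arc makes $\bk[A_\bullet(g,r)]$ a chain complex, which by Harer's theorem is exact in degrees $p<2g$. Let $\gK_r(g)$ be the total complex of $C_*(\Gamma_{g,r};\bk[A_\bullet(g,r)])$. Then
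\begin{equation}\label{eq:K}
H_{g,d}(\gK_r)=0\quad\text{for } d<2g.
\end{equation}
A system of arcs remains one when genus is added on the left, so $\gK_r$ is an $\gR$-module. It is filtered by the number of arcs, with zeroth stage $\gM_r$.

\begin{lemma}\label{lem:quotients}
For $p\geq1$, the $p$th filtration quotient of $\gK_r$ is equivalent to a sum of modules $\gM_{r'}[\delta,p]$ with $r'=r+2\delta-p\geq1$. If $r=1$ then $1\leq\delta\leq p$, and if $r\geq2$ then $0\leq\delta\leq p-1$.
\end{lemma}

\begin{proof}
We use the usual description of orbits and stabilisers; see \cite{Har85} or \cite[\S2]{Boldsen}. The \emph{type} of a system is the permutation comparing the orders of its arcs at $b_0$ and at $b_1$. It determines how the boundary of the cut surface is assembled from $\partial\Sigma_{g,r}$ and the sides of the arcs. So the cut surface is $\Sigma_{g-\delta,r'}$ with $r'$ and $\delta$ independent of $g$, and the Euler characteristic gives $r'=r+2\delta-p$. By the classification of surfaces the systems of one type form a single orbit, whose stabiliser is the mapping class group of the cut surface.

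If a type occurs at all then $\Sigma_{\delta,r}$ contains a system $\alpha$ of that type: replace the cut surface by a planar surface with the same boundary, and reglue. The stabiliser of $\alpha$ in $\Gamma_{j+\delta,r}$ is $\Gamma_{j,r'}$, compatibly with adding genus on the left. The inclusions of these stabilisers give a module map from $\gM_{r'}[\delta,p]$ to the summand of this type, which is an equivalence by Shapiro's lemma.

Finally, cut along the arcs one at a time. The genus drops by one if the two ends of the arc lie on the same boundary component, and is unchanged otherwise. For the first arc the former happens if $r=1$ and the latter if $r\geq2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bar}]
Both statements are clear for $g=0$. Let $g\geq1$, assume them in smaller genus, and let $d<g$.

The filtration quotients of $\gK_1$ are $\gR$ and sums of modules $\gM_{r'}[\delta,p]$ with $1\leq\delta\leq p$. We have $T_{g,d}(\gR)=0$, and $T_{g-\delta,d-p}(\gM_{r'})=0$ by induction, so $T_{g,d}(\gK_1)=0$. A disc has no non-separating arcs, so $\gK_1(0)=\bk$. By \eqref{eq:K} and Corollary \ref{cor:onto} it follows that $B_{g,d}=0$.

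For the second statement we also induct on $r$, the case $\gM_1=\gR$ being clear. For $r\geq2$ consider the exact sequence
\[T_{g,d+1}(\gK_r/\gM_r)\lra T_{g,d}(\gM_r)\lra T_{g,d}(\gK_r).\]
The right-hand term vanishes by Lemma \ref{lem:filter} (i), using \eqref{eq:K} and the first statement in genus $\leq g$. The left-hand term is built from the groups $T_{g-\delta,d+1-p}(\gM_{r'})$ with $\delta\leq p-1$, for which $d+1-p<g-\delta$. These vanish by induction, as either $\delta>0$ or $r'=r-p<r$.
\end{proof}

\section{Secondary homological stability}

\subsection{A vanishing line for comodules}

Here $B$ may be any bigraded bialgebra over a field with $B_{0,*}=\bk$ and $B_{g,d}=0$ for $d<g$. For a primitive element $y\in B_{j,j}$, let $\br y$ be the comodule with basis $1$ and $e_y$, in bidegrees $(0,0)$ and $(j,j)$, and with
\[\nu(e_y)=1\otimes e_y+y\otimes1.\]
We allow $y=0$. The extension $\bk\to\br y\to\bk[j,j]$ has a class $[y]\in h_{j,j-1}(\bk)$, which acts on each $h(P)$ by the Yoneda product.

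\begin{lemma}\label{lem:square}
Let $P$ be a comodule.
\begin{enumerate}[(i)]
\item The maps $h(P)\to h(\br y\otimes P)$ and $h(P)\to h(P\otimes\br y)$ both have kernel $[y]\cdot h(P)$.
\item If $j$ is odd then $y^2$ is primitive, and for $Q=P\otimes\br y$ or $Q=\br y\otimes P$ we have $[y]\cdot h(Q)\subset[y^2]\cdot h(Q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The kernels in (i) are the images of the connecting maps $z\mapsto[y]\otimes z$ and $z\mapsto z\otimes[y]$. Regard $[y]$ and $z$ as maps out of shifts of the unit $\bk$ in the derived category of comodules. By the interchange law both products equal $\pm z\circ[y]$. (This is the Eckmann--Hilton argument, as in \cite{SA}.)

For (ii), the cross terms in the coproduct of $y^2$ cancel because $y$ has odd degree. Writing $e=e_y$, in $\br y\otimes\br y$ we have
\[\nu(e\otimes e)=1\otimes(e\otimes e)+y\otimes(1\otimes e-e\otimes1)+y^2\otimes(1\otimes1).\]
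Hence there is a comodule map $\br y\otimes\br y\to\br y\otimes\br{y^2}$ which is the identity on $\br y\otimes1$, and sends $1\otimes e$ to $e\otimes1$ and $e\otimes e$ to $1\otimes e_{y^2}$. For $Q=P\otimes\br y$ the inclusion $Q\to Q\otimes\br{y^2}$ therefore factors through the inclusion $Q\to Q\otimes\br y$, and we apply (i). For $Q=\br y\otimes P$ use instead the map to $\br{y^2}\otimes\br y$ which is the identity on $1\otimes\br y$, and sends $e\otimes1$ to $1\otimes e$ and $e\otimes e$ to $e_{y^2}\otimes1$.
\end{proof}

\begin{proposition}\label{prop:comodule}
Let $a\in B_{1,1}$ and $c\in B_{3,3}$ be primitive, and let $n\in\{3,4\}$. Suppose that $\bigoplus_{j\leq n}B_{j,j}$ lies in the span of $1$, $a$, $c$ and $ca$. Then $L=\br a\otimes\br c$ satisfies $h_{g,d}(L)=0$ for $d<\frac n{n+1}g$.
\end{proposition}

\begin{proof}
Put $\rho=\frac n{n+1}$. Fix $g\geq0$ and $d<\rho g$, and assume the result in smaller genus. By Lemma \ref{lem:h} (i), for any integer $i$ we then have
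\begin{equation}\label{eq:ind}
h_{g,d+i}(W\otimes L)=0\quad\text{if $W$ lies in bidegrees $(j,t)$ with $j\geq1$, $t-i\geq\rho j$.}
\end{equation}
We will show that both maps
\[h_{g,d}(L)\lra h_{g,d}(\br a\otimes L)\lra h_{g,d}(\br c\otimes\br a\otimes L)\]
are injective, and that the last group is zero.

The first tensor factor of $L$ is $\br a$, so by Lemma \ref{lem:square} the kernel of the first map lies in $[a^2]\cdot h(L)$. This is zero because $a^2\in B_{2,2}=0$.

The last tensor factor of $\br a\otimes L$ is $\br c$, so by Lemma \ref{lem:square} the kernel of the second map lies in $[c^2]\cdot h_{g-6,d-5}(\br a\otimes L)$. This is zero by \eqref{eq:ind} with $i=0$ and $W=\br a[6,5]$, because $\rho\leq\frac56<\frac67$.

Finally, multiplication in $B$ gives a comodule map $f\colon\br c\otimes\br a\to B$, whose image $I$ is spanned by $1$, $a$, $c$ and $ca$. Consider the exact sequences
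\begin{gather*}
h_{g,d+1}((B/I)\otimes L)\lra h_{g,d}(I\otimes L)\lra h_{g,d}(B\otimes L),\\
h_{g,d}(\ker(f)\otimes L)\lra h_{g,d}(\br c\otimes\br a\otimes L)\lra h_{g,d}(I\otimes L).
\end{gather*}
If $B/I$ is non-zero in bidegree $(j,t)$ then $t>j\geq1$ or $t=j\geq n+1$, and in either case $t-1\geq\rho j$. The kernel of $f$ lies in bidegrees $(j,j)$ with $j\geq1$. So both left-hand terms vanish by \eqref{eq:ind}. By Lemma \ref{lem:h} (ii) we have $h_{g,d}(B\otimes L)=L_{g,d}$, which is zero as $d<g$. Thus both middle terms vanish.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}\label{sec:proofB}

We return to $B=T(\bk)$, to which the previous subsection applies by Theorem \ref{thm:bar}. By \eqref{eq:V} the comodule $T(\gV)$ has one basis element in each of the bidegrees $(0,0)$ and $(1,1)$, so it is $\br a$ for a primitive $a\in B_{1,1}$. By Lemma \ref{lem:low} (i) and Corollary \ref{cor:onto} the map $T_{2,2}(\gV)\to B_{2,2}$ is onto, so $B_{2,2}=0$.

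\vspace{1ex}
\noindent\textbf{Claim}: $T(\gN)\cong\br a\otimes\br c$ for a primitive $c\in B_{3,3}$.

\begin{proof}[Proof of claim]
Let $\gC$ be the cofibre of $\mu\colon\gR[3,2]\to\gV$. Then $T(\gC)$ is obtained from $\br a$ by adjoining one basis element in bidegree $(3,3)$. As $B_{2,2}=0$, this element and $1$ span a subcomodule, necessarily of the form $\br c$.

The factorisation $\varphi=m\circ(\gV\otimes\mu)$ gives a map of cofibres $\gV\otimes\gC\to\gN$. By \eqref{eq:monoidal} we obtain a comodule map
\[\br a\otimes\br c\subset T(\gV)\otimes T(\gC)\lra T(\gN).\]
Both ends are extensions of $\br a[3,3]$ by $\br a$, as $T(\varphi)=0$ for degree reasons. The map is the identity on the quotients by construction, and on the subcomodules because $m\circ(\gV\otimes q)\simeq\mathrm{id}$. So it is an isomorphism.
\end{proof}

A comodule map to $B$ is determined by its composition with the counit. So the image of $T(\gN)\to B$ is spanned by $1$, $a$, $c$ and $ac$. Under the hypothesis of Theorem \ref{thm:B}, Corollary \ref{cor:onto} shows that this image contains $B_{j,j}$ for $j\leq n$. If $ac$ spans $B_{4,4}$ then so does $ca$, since the reduced coproduct $c\otimes a-a\otimes c$ of $ca$ is non-zero unless $a$ or $c$ is zero. Proposition \ref{prop:comodule} therefore gives $h_{g,d}(T(\gN))=0$ for $d<\frac n{n+1}g$, and Lemma \ref{lem:h} (iii) finishes the proof.\qed

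\subsection{Proof of the integral part of Theorem \ref{thm:A}}

By \eqref{eq:three} and the universal coefficient theorem, Theorem \ref{thm:B} applies with $n=3$ to every field. Mapping class groups have finitely generated homology \cite{Har86}, so the groups $H_{g,d}(\gN;\bZ)$ are finitely generated. Hence
\begin{equation}\label{eq:integral}
H_{g,d}(\gN;\bZ)=0\quad\text{for } 4d\leq3g-1.
\end{equation}
By \eqref{eq:N}, $\varphi_*$ is surjective for $4d\leq3g-1$ and injective for $4(d+1)\leq3g-1$.\qed

\section{The rational range}

In this section coefficients are rational unless stated otherwise. To take $n=4$ in Theorem \ref{thm:B} we need one more group.

\begin{theorem}\label{thm:four}
$H_{4,3}(\gV;\bQ)=H_3(\Gamma_{4,1},\Gamma_{3,1};\bQ)=0$.
\end{theorem}

\begin{proof}[Proof of the rational part of Theorem \ref{thm:A}]
As $H_{1,0}(\gV)=0$, Theorem \ref{thm:four} and \eqref{eq:N} give $H_{4,3}(\gN)=0$. Together with \eqref{eq:integral} this is the hypothesis of Theorem \ref{thm:B} for $n=4$. So $H_{g,d}(\gN)=0$ for $5d\leq4g-1$. By \eqref{eq:N}, $\varphi_*$ is surjective for $5d\leq4g-1$ and injective for $5(d+1)\leq4g-1$.
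\end{proof}

\subsection{Proof of Theorem \ref{thm:four}}\label{sec:genus4}

We follow the proofs of Corollary 5.25 and Theorem 6.1 of \cite{GKRW}, with Theorem \ref{thm:bar} in place of their theory of coefficient systems.

Write $\Gamma_g$ for the mapping class group of the closed surface, and $\Gamma_g^1$ and $\Gamma_{g,1}^1$ for the groups with one marked point. Let $\pi\colon\Gamma_4^1\to\Gamma_4$ be the projection, and $\psi\in H^2(\Gamma_4^1)$ be the first Chern class of the cotangent line at the marked point. Up to sign, $\psi$ is the class of the central extension $\bZ\to\Gamma_{4,1}\to\Gamma_4^1$. Fibre integration defines $\kappa_i=\pi_!(\psi^{i+1})$, with $\kappa_0=6$. We use the following known results.
\begin{enumerate}[(a)]
\item $H_1(\Gamma_{g,1})=0$ for $g\geq2$. Also $H_2(\Gamma_{2,1})=0$, and $H_2(\Gamma_{g,1})\cong\bQ$ for $g\geq3$ \cite{Korkmaz,KS}.
\item $H_3(\Gamma_{g,1})\to H_3(\Gamma_{g,2})$ is onto for large $g$ \cite{Har85}.
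\item $H^1(\Gamma_4)=H^3(\Gamma_4)=0$ \cite[Theorem 1.4]{Tommasi}.
\item $3\kappa_1^2=32\kappa_2\neq0$ in $H^4(\Gamma_4)$ \cite{Faber}.
\end{enumerate}
Let $U_g=H_1(\Sigma_{g,1};\bQ)$. This representation is self-dual. It has no invariants or coinvariants, as some mapping class acts by $-1$.

\begin{lemma}\label{lem:twisted}
$H_2(\Gamma_{4,1};U_4)=0$.
\end{lemma}

\begin{proof}
Let $\gP$ be the module with $\gP(g)=C_*(\Gamma_{g,1}^1)$, and let $\oP$ be the cofibre of the split inclusion $\gR\to\gP$. The Birman sequence gives $\Gamma_{g,1}^1\cong\pi_1(\Sigma_{g,1})\rtimes\Gamma_{g,1}$ with free kernel, so
\[H_{g,d}(\oP)=H_{d-1}(\Gamma_{g,1};U_g).\]
This vanishes for $d\leq1$, and we must show that $H_{4,3}(\oP)=0$.

Capping off the second boundary component gives central extensions $\bZ\to\Gamma_{g,2}\to\Gamma_{g,1}^1$, compatible with adding genus. Thus $\gP$ is the homotopy quotient of $\gM_2$ by an action of the circle $B\bZ$ commuting with $\gR$, and has a filtration with quotients $\gM_2[0,2i]$ for $i\geq0$. By Theorem \ref{thm:bar} and Lemma \ref{lem:filter} (i), $T_{g,d}(\oP)$ can be non-zero only if $d\geq\max(g,2)$, so only if $d\geq\frac34g+\frac12$. By \eqref{eq:integral} and Lemma \ref{lem:filter} (ii), $H_{g,d}(\gN\otimes\oP)$ vanishes for $d<\frac34g+\frac12$ as well. Hence for $g\geq5$ the map
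\[(\varphi\otimes\oP)_*\colon H_{g-3,2}(\gV\otimes\oP)\lra H_{g,4}(\gV\otimes\oP)\]
is onto. As $H_{g-4,1}(\oP)=0$, each class in its source is $1\otimes z$ for some $z\in H_{g-3,2}(\oP)$. So each class in its target has the form $\mu\otimes z$. But $\partial\mu\in H_1(\Gamma_{2,1})=0$, so the first map in the exact sequence
\[H_{g,4}(\gV\otimes\oP)\overset{\partial}\lra H_{g-1,3}(\oP)\overset{\sigma}\lra H_{g,3}(\oP)\]
is zero. Therefore $H_{4,3}(\oP)$ injects into $H_{g,3}(\oP)$ for all $g\geq5$.

For large $g$ both maps $H_3(\Gamma_{g,1})\to H_3(\Gamma_{g,2})\to H_3(\Gamma_{g,1}^1)$ are onto: the first by (b), and the second by the Gysin sequence, as $H_1(\Gamma_{g,1}^1)=H_1(\Gamma_{g,1})=0$. So $H_{g,3}(\oP)=0$ for large $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:four}]
The maps
\[H^2(\Gamma_4;U_4)\overset{\pi^*}\lra H^2(\Gamma_4^1;U_4)\lra H^2(\Gamma_{4,1};U_4)\]
are injective: the first because $\pi_!(\psi\cdot\pi^*x)=6x$, and the second by the Gysin sequence, as $U_4$ has no invariants. The last group is zero by Lemma \ref{lem:twisted} and duality, hence so is the first. With (c), the spectral sequence of $\pi$ now gives $H^3(\Gamma_4^1)=0$.

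The Gysin sequence therefore identifies $H^3(\Gamma_{4,1})$ with the kernel of multiplication by $\psi$ on $H^2(\Gamma_4^1)$. With (a), it also shows that $\dim H^2(\Gamma_4^1)\leq2$. Suppose that $x=u\psi+v\pi^*\kappa_1$ satisfies $\psi x=0$, with $u,v\in\bQ$. Then
\[0=\pi_!(\psi x)=(u+6v)\kappa_1,\qquad 0=\pi_!(\psi^2x)=(u+\tfrac{32}3v)\kappa_2,\]
and (d) forces $u=v=0$. So $\psi$ and $\pi^*\kappa_1$ form a basis of $H^2(\Gamma_4^1)$, multiplication by $\psi$ is injective on it, and $H_3(\Gamma_{4,1})=0$.

We are left with the exact sequence
\[0\lra H_{4,3}(\gV)\lra H_2(\Gamma_{3,1})\lra H_2(\Gamma_{4,1})\lra H_{4,2}(\gV).\]
The last term is a quotient of $H_{1,0}(\gV)=0$, by the integral part of Theorem \ref{thm:A}. By (a) the middle map is then a surjection between one-dimensional spaces, so $H_{4,3}(\gV)=0$.
\end{proof}

\subsection{Other choices of the map}\label{sec:choices}

The proof of Theorem \ref{thm:A} is complete. The maps considered in \cite[\S5.3.1]{GKRW} are arbitrary module maps $\gV[3,2]\to\gV$ sending $1$ to a chosen generator of $H_{3,2}(\gV;\bZ)$, and we finish by extending the result to all of them.

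\begin{proposition}
Theorem \ref{thm:A} holds for every integral module map $\varphi'\colon\gV[3,2]\to\gV$ with $\varphi'_*(1)=\mu$.
\end{proposition}

\begin{proof}
By \eqref{eq:V} we have $\varphi'=\varphi+\omega\circ\partial$ for some $\omega\in H_{4,3}(\gV;\bZ)$. By Theorem \ref{thm:four} this class is torsion, so $\varphi'=\varphi$ rationally. For the integral statement, let $\gN'$ and $\gU$ be the cofibres of $\varphi'$ and $\omega$. The cyclic group $H_{3,2}(\gV;\bZ)$ is infinite by (a), so the torsion class $q\partial\omega$ is zero. Thus $q\partial\colon\gV\to\gV[1,1]$ extends over $\gU$.

Now work over any field. The comodule $T(\gU)$ is $\br a$ with a further basis element $u$ in bidegree $(4,4)$. The map $T(\gU)\to\br a[1,1]$ kills $1$ and $u$ but not $e_a$, so $\nu(u)=1\otimes u+y\otimes1$ with $y$ primitive. The maps $\varphi$ and $\varphi'$ become homotopic in $\gU$; let $\gX$ be their common cofibre there. Then $L=T(\gN)$ and $L'=T(\gN')$ are subcomodules of $T(\gX)$, each complementary to the line spanned by $u$. So $L'$ is obtained from $L$ by adding $x\otimes1$ to the coaction of the top basis element $v$, where $x$ is a scalar multiple of $y$.

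Let $W=\bk[w]$ be the comodule algebra with $w$ in bidegree $(4,4)$ and $\nu(w)=1\otimes w+x\otimes1$. Sending $v$ to $v\otimes1+1\otimes w$, and fixing the other basis elements, defines a $W$-linear isomorphism of comodules $L'\otimes W\cong L\otimes W$. This gives an exact sequence
\[h_{g,d+1}(L'\otimes(W/\bk))\lra h_{g,d}(L')\lra h_{g,d}(L\otimes W).\]
Let $d<\frac34g$ and apply Lemma \ref{lem:h} (i). The right-hand term vanishes by Section \ref{sec:proofB}. The left-hand term vanishes by induction on $g$, since $d+1-4i<\frac34(g-4i)$ for $i\geq1$. By Lemma \ref{lem:h} (iii) we get $H_{g,d}(\gN')=0$ over every field, and so over $\bZ$.
\end{proof}

\begin{thebibliography}{MPPRW24}

\bibitem[Bol12]{Boldsen} S.~K. Boldsen, \emph{Improved homological stability for the mapping class group with integral or twisted coefficients}, Math. Z. \textbf{270} (2012), 297--329.

\bibitem[Fab99]{Faber} C.~Faber, \emph{A conjectural description of the tautological ring of the moduli space of curves}, Moduli of curves and abelian varieties, Aspects Math. E33, Vieweg, 1999, 109--129.

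\bibitem[FM12]{FM} B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem[FS97]{FS} Z.~Fiedorowicz and Y.~Song, \emph{The braid structure of mapping class groups}, Sci. Bull. Josai Univ., special issue 2 (1997), 21--29.

\bibitem[GKRW18]{Cells} S.~Galatius, A.~Kupers and O.~Randal-Williams, \emph{Cellular $E_k$-algebras}, arXiv:1805.07184.

\bibitem[GKRW19]{GKRW} S.~Galatius, A.~Kupers and O.~Randal-Williams, \emph{$E_2$-cells and mapping class groups}, Publ. Math. IH\'ES \textbf{130} (2019), 1--61; arXiv:1805.07187.

\bibitem[Har85]{Har85} J.~L. Harer, \emph{Stability of the homology of the mapping class groups of orientable surfaces}, Ann. of Math. \textbf{121} (1985), 215--249.

\bibitem[Har86]{Har86} J.~L. Harer, \emph{The virtual cohomological dimension of the mapping class group of an orientable surface}, Invent. Math. \textbf{84} (1986), 157--176.

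\bibitem[Kor02]{Korkmaz} M.~Korkmaz, \emph{Low-dimensional homology groups of mapping class groups: a survey}, Turkish J. Math. \textbf{26} (2002), 101--114.

\bibitem[KS03]{KS} M.~Korkmaz and A.~I. Stipsicz, \emph{The second homology groups of mapping class groups of oriented surfaces}, Math. Proc. Cambridge Philos. Soc. \textbf{134} (2003), 479--489.

\bibitem[Lur17]{HA} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem[Ma26]{Ma} Z.~Y. Ma, \emph{Optimal homological stability: bounding secondary terms of Cohen--Lenstra moments and $S_d$-fields over $\bF_q[t]$}, arXiv:2611.23721.

\bibitem[Man12]{Mandell} M.~A. Mandell, \emph{The smash product for derived categories in stable homotopy theory}, Adv. Math. \textbf{230} (2012), 1531--1556.

\bibitem[Mil86]{Miller} E.~Y. Miller, \emph{The homology of the mapping class group}, J. Differential Geom. \textbf{24} (1986), 1--14.

\bibitem[MPPRW24]{MPPRW} J.~Miller, P.~Patzt, D.~Petersen and O.~Randal-Williams, \emph{Uniform twisted homological stability}, arXiv:2402.00354.

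\bibitem[Pit99]{Pitsch} W.~Pitsch, \emph{Un calcul \'el\'ementaire de $H_2(\mathcal M_{g,1},\bZ)$ pour $g\geq4$}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{329} (1999), 667--670.

\bibitem[RW22]{RW22} O.~Randal-Williams, \emph{Classical homological stability from the point of view of cells}, arXiv:2207.05026.

\bibitem[RW25]{RW25} O.~Randal-Williams, \emph{A chromatic approach to homological stability}, arXiv:2508.20629.

\bibitem[SA04]{SA} M.~Su\'arez-\'Alvarez, \emph{The Hilton--Eckmann argument for the anti-commutativity of cup products}, Proc. Amer. Math. Soc. \textbf{132} (2004), 2241--2246.

\bibitem[Tom05]{Tommasi} O.~Tommasi, \emph{Rational cohomology of the moduli space of genus 4 curves}, Compos. Math. \textbf{141} (2005), 359--384.

\bibitem[Wah13]{Wahl} N.~Wahl, \emph{Homological stability for mapping class groups of surfaces}, Handbook of moduli, Vol. III, International Press, 2013, 547--583.

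\bibitem[Waj99]{Wajnryb} B.~Wajnryb, \emph{An elementary approach to the mapping class group of a surface}, Geom. Topol. \textbf{3} (1999), 405--466.

\bibitem[Wan26]{Wang} K.~Wang, \emph{Periodic families in the homology of $GL_n(\bF_2)$}, arXiv:2601.12431.

\end{thebibliography}

\end{document}
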